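\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Ground state energy of the dilute spin-polarized Fermi gas:
Upper bound via a commutator estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lauritsen--Seiringer upper bound on the ground
state energy of dilute spin-polarized fermions, including the effective range
term and allowing for hard cores. An induction on the particle number shows that
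the Jastrow factor almost commutes with the annihilation of a low-momentum
particle, uniformly in the volume. This estimate takes the place of the cluster
expansion. It also reduces the error to the order of the conjectured next term.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $N$ spinless (equivalently, fully spin-polarized) fermions move in the cube
$\Lambda=[-L/2,L/2]^d$, where $d\in\{1,2,3\}$. They repel each other through a
radial pair potential $v:\R^d\to[0,\infty]$ that vanishes for $|x|>R_0$. The
value $+\infty$ is permitted, so hard spheres are included. With $\hbar=2m=1$,
the energy is described by
\[
  H_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{i<j}v(x_i-x_j)
\]
on the antisymmetric space $L^2_a(\Lambda^N)$. Our subject is the energy density
\[
  e_d(\rho)=\lim_{\substack{L\to\infty\\ N/L^d\to\rho}}\
  \inf_{0\neq\Psi\in L^2_a(\Lambda^N)}
  \frac{\langle\Psi|H_N|\Psi\rangle}{L^d\norm{\Psi}^2}.
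\]
This limit exists and is the same for periodic and Dirichlet boundary
conditions \cite{Rob71}. The Fermi momentum $k_F$ equals $\pi\rho$,
$(4\pi\rho)^{1/2}$ and $(6\pi^2\rho)^{1/3}$ for $d=1,2,3$, respectively.

Lauritsen and Seiringer \cite[Theorem 1.3]{LS24a} proved that, as
$a^3\rho\to0$,\footnote{In the arXiv version of their statement, the factor
$(6\pi^2)^{2/3}$ in front of the bracket is misprinted as $(6\pi)^{2/3}$. The
constant in \eqref{eq.LS} is the one obtained in their proof and quoted in
\cite{LS24b}.}
\begin{equation}\label{eq.LS}
  e_3(\rho)\le\frac35\rho k_F^2+\frac{12\pi}{5}a^3\rho^2k_F^2
  \Bigl[1-\frac{9}{35}a_0^2k_F^2
  +O\bigl((a^3\rho)^{2/3+1/21}|\log(a^3\rho)|^6\bigr)\Bigr].
\end{equation}
Here $a$ is the $p$-wave scattering length and $a_0$ encodes the effective
range. Their proof makes the cluster expansion of Gaudin, Gillespie and Ripka
\cite{GGR71} rigorous for a trial state of Jastrow type \cite{Jas55}. Its
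convergence criterion involves the $L^1$-norm of the free one-particle density
matrix, which diverges with the volume. For this reason they approximate the
Fermi ball by a polyhedron, estimate several Lebesgue constants, evaluate the
small diagrams separately and glue together boxes of finite size.

The proof given here needs none of these steps. It works with the Fermi ball in
an arbitrarily large box, and no parameters have to be optimized. It improves
the error in the bracket of \eqref{eq.LS} to $O(a^3\rho)$.

A lower bound matching \eqref{eq.LS} to order $a^3\rho^{8/3}$ was proved in
\cite{LS24b} by means of a unitary transformation. That method also gives an
upper bound \cite[Proposition 1.5]{LS24b}, but only for integrable $v$ and
without the term containing $a_0$. We know of no previous proof of
\eqref{eq.LS} other than the original one. The leading correction to the free
energy is also known for $d=2$ \cite{LS24a,LS24b} and for $d=1$ \cite{ARS22}.

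When several spin states are occupied, $s$-wave scattering dominates. The
leading correction was then established in \cite{LSS05}; see \cite{FGHP21} for
a proof by Bogoliubov theory and \cite{Lau25} for an upper bound by cluster
expansion. The Jastrow factor is controlled only in small boxes in
\cite{LSS05,Lau25}, and the same is true in the recent two-dimensional work
\cite{HSS26}.

For bosons, volume-independent estimates on such trial states go back to Dyson
\cite{Dys57}. The work closest to ours in method is that of Basti, Brooks,
Cenatiempo, Olgiati and Schlein \cite{BBCOS26} on the Lee--Huang--Yang bound for
hard spheres. They avoid computing the norm of their trial state by pulling
annihilation operators through the Jastrow factor, and we do the same. Their
starting point is that a coherent state is an eigenvector of the annihilation
operators. The Fermi sea has no such property, and we use the Pauli principle
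instead.

\subsection{Precise statement of results}

The lengths $a$ and $a_0$ are those of \cite{LS24a}. We write
$\omega_d=2,\,2\pi,\,4\pi$ for the measure of the unit sphere in dimension
$d=1,2,3$, and we exclude the trivial case $v=0$.

\begin{defn}\label{def.a}
The \emph{$p$-wave scattering length} $a$ is determined by
\[
  d\,\omega_d\,a^d=\inf\Bigl\{\int_{\R^d}
  \Bigl(|\nabla f_0|^2+\frac12v|f_0|^2\Bigr)|x|^2\ud x\;:\;
  f_0(x)\to1\text{ as }|x|\to\infty\Bigr\},
\]
with the convention $\infty\cdot0=0$. From now on $f_0$ denotes the minimizer,
and $W_0=|\nabla f_0|^2+\frac12vf_0^2$.
\end{defn}

\begin{defn}\label{def.a0}
For $d=3$, the length $a_0$ is determined by
$36\pi a^3a_0^2=\int_{\R^3}W_0(x)|x|^4\ud x$.
\end{defn}

\begin{thm}\label{thm.main}
There are universal constants $\delta,C>0$ with the following property. If
$v\ge0$ is radial and vanishes for $|x|>R_0$, and if $k_FR_0\le\delta$, then
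\[
  e_3(\rho)\le\frac35\rho k_F^2+\frac{12\pi}{5}a^3\rho^2k_F^2
  \Bigl[1-\frac{9}{35}a_0^2k_F^2+Ca^3k_F^3+CR_0^4k_F^4\Bigr].
\]
\end{thm}

\noindent
For fixed $v$ the last two terms in the bracket are $O(a^3\rho)$, so
\eqref{eq.LS} follows. The proof has three steps.
\begin{enumerate}
\item[(1)] We bound the energy of the trial state by two- and three-particle
densities in which the Jastrow factors attached to the selected particles have
been dropped (Section~\ref{sec.prelim}).
\item[(2)] We show that the Jastrow factor commutes with a smoothly smeared
annihilation operator up to a relative error $O(a^3\rho)$
(Section~\ref{sec.comm}).
\item[(3)] We move two annihilation operators past the Jastrow factor and bound
their product in operator norm. This produces the two-particle density of the
free gas, with the sharp constant (Section~\ref{sec.energy}).
\end{enumerate}

\begin{remark}[Size of the error]
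The next term predicted for $e_3(\rho)$ is a positive multiple of
$\rho a^6k_F^8$ \cite{DZ19}. The order of the error in Theorem~\ref{thm.main}
is therefore expected to be optimal. In \cite[Remark 1.8]{LS24a} it is suggested
that computing more diagrams would give an error
$O_\varepsilon((a^3\rho)^{1-\varepsilon})$ in \eqref{eq.LS}.
\end{remark}

\begin{remark}[Origin of the ingredients]
Apart from the choice of momenta, the trial state and the integration by parts in
step (1) are those of \cite{LS24a}. The pull-through formula and the product
inequality used in \eqref{eq.pull} appear, for bosons, in \cite{BBCOS26}. Smooth
momentum cut-offs and the boundedness of fermionic annihilation operators are
standard tools for dilute Fermi gases, see \cite{FGHP21,LS24b}. Bounding
correlations by removing one particle at a time is in the spirit of the
Kirkwood--Salsburg equations \cite[Chapter 4]{Rue69}. Our contribution is
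Theorem~\ref{thm.comm} and its use in Lemma~\ref{lem.two}.
\end{remark}

\noindent
The argument does not depend on the dimension, and so it also gives the
following.

\begin{thm}[One and two dimensions]\label{thm.low}
Under the hypotheses of Theorem~\ref{thm.main}, with ``radial'' meaning ``even''
for $d=1$,
\[
  e_2(\rho)\le2\pi\rho^2+4\pi^2a^2\rho^3\bigl[1+Ca^2\rho\bigr],
  \qquad
  e_1(\rho)\le\frac{\pi^2}{3}\rho^3+\frac{2\pi^2}{3}a\rho^4\bigl[1+Ca\rho\bigr].
\]
\end{thm}

\noindent
The corresponding errors in \cite[Theorems 1.10 and 1.12]{LS24a} are
$O(a^2\rho|\log(a^2\rho)|^2)$ and $O((a\rho)^{9/13})$, the latter under the
additional assumption $\int W_0<\infty$.

Sections \ref{sec.prelim}--\ref{sec.energy} carry out the three steps for
general $d$ and prove Theorem~\ref{thm.main}. Theorem~\ref{thm.low} is deduced
in Section~\ref{sec.low}.

\section{Preliminary computations}\label{sec.prelim}

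Measuring lengths in units of $k_F^{-1}$ multiplies $a,a_0,R_0$ by $k_F$ and
$e_d$ by $k_F^{-d-2}$. We may therefore assume that
\[
  k_F=1,\qquad R_0\le\delta\le\tfrac12 .
\]
The value of $\delta$ is fixed in Section~\ref{sec.comm}. We take $L\ge4$, regard
$\Lambda$ as a torus and periodize $v$. For $x\in\Lambda$ we write $|x|$ for the
distance to the origin on the torus.

Let $B_F=\{k\in\frac{2\pi}{L}\Z^d:|k|\le1\}$ and $N=\#B_F$. Our (unnormalized)
trial state is $FD$, where
\[
  D=\det\bigl[e^{ikx_j}\bigr]_{k\in B_F,\,1\le j\le N},
  \qquad
  F=\prod_{i<j}f(x_i-x_j),
  \qquad
  f(x)=\begin{cases}\dfrac{f_0(x)}{1-a^d}&|x|\le1,\\[1ex] 1&|x|>1.\end{cases}
\]
We shall see in Section~\ref{sec.scat} that $0\le f\le1$, and that $f$ is locally
Lipschitz away from the origin with $|x||\nabla f(x)|$ bounded.

\begin{notation}
We use the following conventions.
\begin{itemize}
\item Constants $C$ depend only on $d$. In particular, they do not depend on $L$
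or $v$.
\item The symbol $F$ also denotes multiplication by
$\prod_{1\le i<j\le n}f(x_i-x_j)$ on $L^2_a(\Lambda^n)$, for every $n\ge0$. Empty
products equal $1$.
\item The annihilation operator at $x\in\Lambda$ acts on $n$-particle functions
by
\[
  (c_x\Phi)(x_1,\dots,x_{n-1})=\sqrt n\,\Phi(x,x_1,\dots,x_{n-1}),
\]
with $c_x\Phi=0$ for $n=0$. Thus $Fc_x\Phi$ contains no factor $f(x-x_j)$,
whereas $c_xF\Phi$ contains all of them.
\end{itemize}
\end{notation}

Since $D$ is smooth and vanishes when two particles coincide, $FD$ and $F^2D$
are Lipschitz. Moreover, $-\Delta D=E_0D$ with $E_0=\sum_{k\in B_F}|k|^2$. We
integrate the last term of the identity
$|\nabla(FD)|^2=|\nabla F|^2|D|^2+\operatorname{Re}\nabla(F^2\overline D)\cdot\nabla D$
by parts and obtain
\[
  \langle FD|H_N|FD\rangle=E_0\norm{FD}^2+\int_{\Lambda^N}
  \Bigl(\sum_i|\nabla_iF|^2+\frac12\sum_{i\ne j}v(x_i-x_j)F^2\Bigr)|D|^2 .
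\]
By the product rule, $|\nabla_iF|^2$ is a sum over $j,l\ne i$ of terms containing
$\nabla f(x_i-x_j)\cdot\nabla f(x_i-x_l)$. In each term we bound by $1$ all
undifferentiated factors $f$ that involve $x_i$, $x_j$ or $x_l$. In
$v(x_i-x_j)F^2$ we do the same for the factors involving $x_i$ or $x_j$, except
for $f(x_i-x_j)^2$. Set $W=|\nabla f|^2+\frac12vf^2$. Separating $j=l$ from
$j\ne l$, we get
\begin{equation}\label{eq.energy}
\begin{aligned}
  \langle FD|H_N|FD\rangle
  &\le E_0\norm{FD}^2+\iint W(x-y)\norm{Fc_xc_yD}^2\ud x\ud y\\
  &\quad+\iiint|\nabla f(x-y)|\,|\nabla f(x-z)|\,
  \norm{Fc_xc_yc_zD}^2\ud x\ud y\ud z .
\end{aligned}
\end{equation}

\subsection{The scattering function}\label{sec.scat}

In the radial variable, Definition~\ref{def.a} is the $s$-wave scattering problem
in dimension $d+2$. We use the following standard facts about its solution, see
\cite[Appendix A]{LY01}. The function $f_0$ is radial, non-negative and
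non-decreasing, and $f_0(r)=1-a^d/r^d$ for $r\ge R_0$. It is also subharmonic on
$\R^{d+2}$, because $v\ge0$; that is, $r^{d+1}f_0'(r)$ is non-decreasing. In
particular $a\le R_0$, $0\le f\le1$, and $f$ is continuous across $|x|=1$.

\begin{lemma}\label{lem.f}
We have $|x||\nabla f(x)|\le C$ and
\[
  \int_\Lambda(1-f(x))\,|x|\ud x\le\omega_da^d,
  \qquad
  \int_\Lambda|\nabla f(x)|\,|x|^2\ud x\le Ca^d .
\]
\end{lemma}

\begin{proof}
For $t\ge r$ we have $0\le r^{d+1}f_0'(r)\le t^{d+1}f_0'(t)\le d\,a^d$. Dividing
by $t^{d+1}$ and integrating over $t\in(r,\infty)$ gives
\[
  0\le\frac rd f_0'(r)\le1-f_0(r)\le\frac{a^d}{r^d}.
\]
For $|x|\le1$ we have $1-f\le1-f_0\le1$ and $|\nabla f|\le2|\nabla f_0|$, while
$f=1$ for $|x|>1$. All three claims follow.
\end{proof}

\subsection{Band-limited functions}

Fix a real, even function $\theta\in C_c^\infty(\R^d)$ that equals $1$ on the unit
ball. We use a sharp and a smooth momentum cut-off, with the real kernels
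\[
  \gamma(x)=\frac1{L^d}\sum_{k\in B_F}e^{ikx},
  \qquad
  \chi(x)=\frac1{L^d}\sum_{k\in\frac{2\pi}{L}\Z^d}\theta(k)e^{ikx}.
\]
By Poisson summation, $\chi$ is the periodization of a fixed Schwartz function.
Hence there is a constant $K\ge1$, independent of $L$, such that
\begin{equation}\label{eq.K}
  \norm{\chi}_1\le K,\qquad\norm{\nabla\chi}_1\le K,\qquad
  \norm{\gamma}_2\le\norm{\chi}_2\le K .
\end{equation}
A function $U$ from $\Lambda$ to a Hilbert space is called \emph{band-limited} if
it has the form $U(x)=\sum_{k\in B_F}e^{ikx}U_k$. In that case
$U=\chi*U=\gamma*U$.

\begin{lemma}[Bernstein's inequality]\label{lem.bern}
If $U$ is band-limited and $U(y)=0$, then
\[
  \norm{U(x)}\le K|x-y|\sup_{z\in\Lambda}\norm{U(z)} .
\]
\end{lemma}

\begin{proof}
Integrate $\nabla U=(\nabla\chi)*U$ along a shortest path from $y$ to $x$, and
use \eqref{eq.K}.
\end{proof}

\subsection{Smeared annihilation operators}

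For real $u\in L^2(\Lambda)$ let $c(u)=\int u(y)c_y\ud y$. The canonical
anticommutation relations give
\begin{equation}\label{eq.pauli}
  c(u)c(u')=-c(u')c(u),\qquad\norm{c(u)}\le\norm{u}_2 ,
\end{equation}
whatever the number of particles. We set
\[
  c_x^\chi=c\bigl(\chi(x-\cdot)\bigr),\qquad
  c_x^\gamma=c\bigl(\gamma(x-\cdot)\bigr).
\]
Both operators have norm at most $K$.

Let $\mcB_n=\bigwedge^n\operatorname{span}\{e^{ikx}:k\in B_F\}$, so that
$D\in\mcB_N$. For $\Phi\in\mcB_n$ with $n\ge1$, the function $x\mapsto c_x\Phi$ is
band-limited and takes values in $\mcB_{n-1}$. Consequently
\begin{equation}\label{eq.same}
  c_x\Phi=c_x^\chi\Phi=c_x^\gamma\Phi\qquad\text{for }\Phi\in\mcB_n .
\end{equation}
Finally, let $\rho^{(2)}(x)=\gamma(0)^2-\gamma(x)^2$, which is the two-particle
density of the free Fermi gas.

\begin{lemma}\label{lem.gram}
We have $\norm{c_x^\gamma c_y^\gamma}^2\le\rho^{(2)}(x-y)\le C|x-y|^2$.
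\end{lemma}

\begin{proof}
Let $u=\gamma(x-\cdot)$ and $u'=\gamma(y-\cdot)$. Then
$\norm{u}_2^2=\norm{u'}_2^2=\gamma(0)$ and $\langle u|u'\rangle=\gamma(x-y)$.
Since $c(u)^2=0$, we have $c(u)c(u')=c(u)c(u'-\lambda u)$ for every
$\lambda\in\R$. The choice $\lambda=\gamma(x-y)/\gamma(0)$ and \eqref{eq.pauli}
give the first inequality. For the second, $1-\cos t\le t^2/2$ yields
$\rho^{(2)}(x)\le2\gamma(0)(\gamma(0)-\gamma(x))\le\gamma(0)^2|x|^2$, and
$\gamma(0)\le K^2$.
\end{proof}

\section{The commutator estimate}\label{sec.comm}

We now fix $\delta\le\frac12$ such that $10K^4\omega_d\,\delta^d\le1$. Recall that
$a\le R_0\le\delta$.

\begin{thm}\label{thm.comm}
For all $n\ge0$, $\Phi\in\mcB_n$ and $x\in\Lambda$,
\begin{align}
  \norm{Fc_x\Phi}&\le2K\norm{F\Phi},\label{eq.apriori}\\
  \norm{[F,c_x^\chi]\Phi}&\le Ca^d\norm{F\Phi}.\label{eq.comm}
\end{align}
\end{thm}

\begin{proof}
We argue by induction on $n$. For $n=0$ both left-hand sides vanish. Let
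$n\ge1$ and assume \eqref{eq.apriori} for fewer than $n$ particles. Fix
$\Phi\in\mcB_n$ and put
\[
  M=\sup_{x\in\Lambda}\norm{Fc_x\Phi}<\infty .
\]
The induction hypothesis, applied to $c_x\Phi\in\mcB_{n-1}$, gives
$\norm{Fc_yc_x\Phi}\le2KM$ for all $x,y$. As a function of $x$, the vector
$Fc_yc_x\Phi$ is band-limited, and it vanishes at $x=y$ by antisymmetry.
Lemma~\ref{lem.bern} and a second use of the induction hypothesis give
\begin{equation}\label{eq.ind}
  \norm{Fc_yc_{y+z}\Phi}\le2K^2|z|M,
  \qquad
  \norm{Fc_{y'}c_yc_{y+z}\Phi}\le4K^3|z|M
\end{equation}
for all $y,y',z\in\Lambda$.

Next we bound the commutator in terms of $M$. Write $X=(x_1,\dots,x_{n-1})$. By
the definitions of $F$ and $c_x^\chi$,
\begin{equation}\label{eq.pull}
  \bigl([F,c_x^\chi]\Phi\bigr)(X)=\sqrt n\int\chi(x-y)
  \Bigl(1-\prod_{j=1}^{n-1}f(y-x_j)\Bigr)F(X)\Phi(y,X)\ud y .
\end{equation}
The expression in parentheses lies between $0$ and $\sum_j(1-f(y-x_j))$.
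Substituting $y=x_j+z$ in the $j$th term, we find
\begin{equation}\label{eq.S}
\begin{gathered}
  \bigl|\bigl([F,c_x^\chi]\Phi\bigr)(X)\bigr|\le\int(1-f(z))\,S_z(X)\ud z,\\
  S_z(X)=\sqrt n\sum_{j=1}^{n-1}w(x_j)F(X)|\Phi(x_j+z,X)| ,
\end{gathered}
\end{equation}
where $w=|\chi(x-z-\cdot)|$. By the Cauchy--Schwarz inequality for the sum,
\[
  \norm{S_z}^2\le n\sum_{i,j=1}^{n-1}\int w(x_i)w(x_j)F(X)^2
  |\Phi(x_j+z,X)|^2\ud X .
\]
In the term $(i,j)$ we bound by $1$ those factors of $F(X)$ that involve $x_i$ or
$x_j$. There are $n-1$ equal terms with $i=j$ and $(n-1)(n-2)$ equal terms with
$i\ne j$. Hence, by \eqref{eq.ind} and \eqref{eq.K},
\begin{align*}
  \norm{S_z}^2
  &\le\int w(y)^2\norm{Fc_yc_{y+z}\Phi}^2\ud y
  +\iint w(y)w(y')\norm{Fc_{y'}c_yc_{y+z}\Phi}^2\ud y\ud y'\\
  &\le(4K^6+16K^8)|z|^2M^2\le\bigl(5K^4|z|M\bigr)^2 .
\end{align*}
Minkowski's inequality in \eqref{eq.S}, Lemma~\ref{lem.f} and the choice of
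$\delta$ now give
\begin{equation}\label{eq.commM}
  \norm{[F,c_x^\chi]\Phi}\le5K^4\omega_da^dM\le\tfrac12M .
\end{equation}

By \eqref{eq.same} we have $Fc_x\Phi=c_x^\chi F\Phi+[F,c_x^\chi]\Phi$. Since
$\norm{c_x^\chi}\le K$, taking the supremum over $x$ gives
$M\le K\norm{F\Phi}+\frac12M$. This is \eqref{eq.apriori}. Inserting it into the
first inequality of \eqref{eq.commM} proves \eqref{eq.comm}.
\end{proof}

\noindent
Applying \eqref{eq.apriori} $N$ times gives
$\sqrt{N!}\,|D(x_1,\dots,x_N)|\le(2K)^N\norm{FD}$. In particular $FD\ne0$.

\begin{remark}[Why the volume plays no role]
The momenta of $\Phi$ are sharply restricted to $B_F$. By \eqref{eq.same} we are
nevertheless free to smear $c_x$ with the smooth kernel $\chi$, whose $L^1$-norm
is bounded. The sharp kernel $\gamma$ will enter only through $L^2$-estimates.
Its $L^1$-norm, which is the reason for the polyhedron in \cite{LS24a}, never
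appears.
\end{remark}

\section{Energy of the trial state}\label{sec.energy}

Theorem~\ref{thm.comm} leads to the following bounds on the two densities in
\eqref{eq.energy}.

\begin{lemma}\label{lem.two}
For all $x,y\in\Lambda$,
\[
  \norm{Fc_xc_yD}^2\le\bigl(\rho^{(2)}(x-y)+Ca^d|x-y|^2\bigr)\norm{FD}^2 .
\]
\end{lemma}

\begin{lemma}\label{lem.three}
For all $x,y,z\in\Lambda$,
\[
  \norm{Fc_xc_yc_zD}^2\le C|x-y|^2|x-z|^2\norm{FD}^2 .
\]
\end{lemma}

\noindent
They are proved in Sections \ref{sec.two} and \ref{sec.three}. Inserting them
into \eqref{eq.energy}, we obtain
\[
  \frac{\langle FD|H_N|FD\rangle}{L^d\norm{FD}^2}
  \le\frac{E_0}{L^d}+\int W(x)\bigl(\rho^{(2)}(x)+Ca^d|x|^2\bigr)\ud x
  +C\Bigl(\int|\nabla f(x)|\,|x|^2\ud x\Bigr)^2 .
\]
The last term is at most $Ca^{2d}$ by Lemma~\ref{lem.f}. The function $W$ equals
$(1-a^d)^{-2}W_0$ for $|x|\le1$ and vanishes elsewhere. Since
$\int W_0|x|^2=d\,\omega_da^d$ and $\rho^{(2)}(x)\le C|x|^2$, it follows that
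\begin{equation}\label{eq.finite}
  \frac{\langle FD|H_N|FD\rangle}{L^d\norm{FD}^2}
  \le\frac{E_0}{L^d}+\int_{|x|\le1}W_0(x)\rho^{(2)}(x)\ud x+Ca^{2d}
\end{equation}
for every $L\ge4$.

\subsection{Thermodynamic limit}

Let $L\to\infty$. By convergence of Riemann sums, $N/L^d\to\rho$,
$E_0/L^d\to\frac{d}{d+2}\rho$ and $\gamma(x)\to\rho\,j_d(x)$, where $j_d(x)$ is
the average of $\cos(kx)$ over the unit ball $|k|\le1$. The integrand in
\eqref{eq.finite} is dominated by $CW_0|x|^2$, and therefore
\begin{equation}\label{eq.limit}
  e_d(\rho)\le\frac{d}{d+2}\rho
  +\rho^2\int_{|x|\le1}W_0(x)\bigl(1-j_d(x)^2\bigr)\ud x+Ca^{2d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For $|x|\le1$ we have $j_3(x)=1-\frac1{10}|x|^2+\frac1{280}|x|^4+O(|x|^6)$, so
that
\[
  1-j_3(x)^2\le\frac15|x|^2-\frac3{175}|x|^4+C|x|^6 .
\]
For $|x|>R_0$ we have $W_0(x)=9a^6|x|^{-8}$. Together with Definitions
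\ref{def.a} and \ref{def.a0}, this gives
\begin{align*}
  \int_{|x|\le1}W_0|x|^2\ud x&\le12\pi a^3,\\
  \int_{|x|\le1}W_0|x|^4\ud x&=36\pi a^3a_0^2-36\pi a^6,\\
  \int_{|x|\le1}W_0|x|^6\ud x&\le12\pi a^3R_0^4+36\pi a^6 .
\end{align*}
In our units $\rho=1/(6\pi^2)$. Thus \eqref{eq.limit} becomes
\[
  e_3(\rho)\le\frac35\rho+\frac{12\pi}{5}a^3\rho^2
  \Bigl[1-\frac9{35}a_0^2+Ca^3+CR_0^4\Bigr],
\]
which is the assertion for $k_F=1$.
\end{proof}

\begin{remark}[Boundary conditions]
The passage from periodic to Dirichlet boundary conditions is elementary, also
for hard cores \cite{Rob71}. Take a real Lipschitz function $\eta$, supported in a
cube of side $L+\sqrt L$, with $\sum_{p\in\Z^d}\eta(x+pL)^2=1$ and
$\sum_{p\in\Z^d}|\nabla\eta(x+pL)|^2\le C/L$. Multiply the periodic extension of a
normalized trial state by $\prod_j\eta(x_j)$. The norm is unchanged, and the
interaction energy does not increase since $v$ is bounded by its periodization.
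The cross terms in the kinetic energy vanish upon summation over $p$, so the
kinetic energy increases by at most $CN/L$. This does not affect
\eqref{eq.limit}.
\end{remark}

\subsection{The two-particle density (proof of Lemma~\ref{lem.two})}
\label{sec.two}

We first show that, on the vector $D$, the bound \eqref{eq.comm} also holds for
the sharp cut-off:
\begin{equation}\label{eq.sharp}
  \norm{[F,c_x^\gamma]D}\le Ca^d\norm{FD}.
\end{equation}
Since $\gamma*\chi=\gamma$, we have
$[F,c_x^\gamma]D=\int\gamma(x-y)[F,c_y^\chi]D\ud y$. Convolution with $\gamma$ is
an orthogonal projection on (vector-valued) $L^2(\Lambda)$. Hence, by
\eqref{eq.comm},
\[
  \int_\Lambda\norm{[F,c_x^\gamma]D}^2\ud x
  \le\int_\Lambda\norm{[F,c_x^\chi]D}^2\ud x\le CL^da^{2d}\norm{FD}^2 .
\]
Both $F$ and $D$ are invariant under simultaneous translation of all particles.
The integrand on the left is therefore independent of $x$, and
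\eqref{eq.sharp} follows.

Now fix $y$ and consider
\[
  U(x)=Fc_xc_yD-c_x^\gamma c_y^\gamma FD .
\]
By \eqref{eq.same},
\[
  U(x)=[F,c_x^\chi]c_yD+c_x^\chi[F,c_y^\gamma]D
  +(c_x^\chi-c_x^\gamma)c_y^\gamma FD .
\]
Annihilation operators anticommute and $(c_x^\chi-c_x^\gamma)D=0$, so the third
term equals $c_y^\gamma[F,c_x^\chi-c_x^\gamma]D$. Each of the three terms has norm
at most $Ca^d\norm{FD}$. For the first, apply \eqref{eq.comm} to
$c_yD\in\mcB_{N-1}$ and then use \eqref{eq.apriori}. For the other two, use
\eqref{eq.comm}, \eqref{eq.sharp} and $\norm{c_x^\chi},\norm{c_y^\gamma}\le K$.

The function $U$ is band-limited, and $U(y)=0$ by antisymmetry. By
Lemma~\ref{lem.bern}, the bound improves to
$\norm{U(x)}\le Ca^d|x-y|\norm{FD}$. With Lemma~\ref{lem.gram} we conclude that
\[
  \norm{Fc_xc_yD}\le\norm{c_x^\gamma c_y^\gamma FD}+\norm{U(x)}
  \le\Bigl(\rho^{(2)}(x-y)^{1/2}+Ca^d|x-y|\Bigr)\norm{FD}.
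\]
It remains to square this and use $\rho^{(2)}(x-y)\le C|x-y|^2$. \qed

\subsection{The three-particle density (proof of Lemma~\ref{lem.three})}
\label{sec.three}

Three applications of \eqref{eq.apriori} give
$\norm{Fc_xc_yc_zD}\le8K^3\norm{FD}$ for all $x,y,z$. The vector $Fc_xc_yc_zD$ is
band-limited in $y$ and vanishes at $y=x$. By Lemma~\ref{lem.bern} its norm is at
most $8K^4|x-y|\norm{FD}$, uniformly in $z$. It is also band-limited in $z$ and
vanishes at $z=x$. A second application of Lemma~\ref{lem.bern} bounds its norm by
$8K^5|x-y||x-z|\norm{FD}$. \qed

\section{One and two dimensions}\label{sec.low}

\begin{proof}[Proof of Theorem~\ref{thm.low}]
The average of $(kx)^2$ over the unit ball is $|x|^2/(d+2)$. Hence
\[
  1-j_d(x)^2\le2\bigl(1-j_d(x)\bigr)\le\frac{|x|^2}{d+2}.
\]
We insert this into \eqref{eq.limit}, use Definition~\ref{def.a} and restore
$k_F$. The result is
\[
  e_d(\rho)\le\frac{d}{d+2}\rho k_F^2
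  +\frac{d\,\omega_d}{d+2}\,a^d\rho^2k_F^2\bigl[1+Ca^d\rho\bigr].
\]
Substituting $k_F^2=4\pi\rho$ for $d=2$ and $k_F^2=\pi^2\rho^2$ for $d=1$ gives
the two bounds.
\end{proof}

\begin{remark}
For $d=1$ the order of the error cannot be improved, since hard rods of length
$a$ have $e_1(\rho)=\frac{\pi^2}{3}\rho^3(1-a\rho)^{-2}$.
\end{remark}

\end{document}
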